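\documentclass[letterpaper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ash}{\text{\normalfont\textexclamdown}}
\newcommand{\faut}{\underline{\widehat{\mathcal{A}\mathrm{ut}}}_{\PP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\BB}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CoAlg}{CoAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\FMP}{\mathbf{FMP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
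\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Itheorem}{Theorem}
\renewcommand{\theItheorem}{\Alph{Itheorem}}

\title{The center is a twisted convolution algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Farr has shown that, for suitable Koszul operads, the derived center of an algebra corresponds to its formal internal automorphism group under the operadic Lurie--Pridham correspondence. We give a direct proof. We write down the representing object, which is a twisted convolution algebra, and verify its universal property using the tensor-hom adjunction and the Poincar\'e lemma. The proof gives a formula for all centralizers and a strict model for the center. It also removes the admissibility hypothesis on the operad and the connectivity hypothesis on the algebra.
\end{abstract}

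\maketitle
\tableofcontents

\section{Introduction}

The Hochschild cochain complex of an associative algebra $A$ has a short explicit description. It is the convolution algebra of linear maps from the counital bar construction of $A$ to $A$, with differential twisted by the projection onto $A$. It also has two descriptions by universal properties: it is the derived center of $A$, and it controls a non-commutative refinement of the deformation problem of $A$ \cite{Fra,DAGX}.

S.~Farr \cite{Far} recently extended the comparison of these two universal properties to algebras over a Koszul operad $\PP$, building on \cite[Section 5.4]{Far2}. A Hopf counital structure on the cooperad $\PP^{\ash}$ gives a tensor product $\boxtimes$ of conilpotent $\PP^{\ash}$-coalgebras. The formal internal automorphism group $\faut(A)$ of a $\PP$-algebra $A$ sends a coalgebra $S$ to the space of maps
\[
S\boxtimes \BB A\longrightarrow \BB A
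\]
that restrict to the identity of $\BB A$. It is evaluated on Artin $\PP^!\{-1\}$-algebras by passing to dual coalgebras. We reprove the main theorem of \cite{Far}, in the following form.

\begin{Itheorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $\PP$ be a Koszul operad with a Hopf counital structure on $\PP^{\ash}$, such that $\PP^!\{-1\}$ is concentrated in non-positive degrees. For every $\PP$-algebra $A$, composition makes $\faut(A)$ a formal $\PP^!\{-1\}$-group. The operadic Lurie--Pridham correspondence identifies its underlying formal moduli problem with the shifted centralizer $\ZZ(\id_A)[-1]$, and its group structure with the $\EE_1$-algebra structure of the shifted center $\ZZ(A)[-1]$.
\end{Itheorem}

This is \cite[Theorem 16]{Far} with two hypotheses removed. There, $A$ is assumed connective up to an operadic shift, and the Hopf structure is assumed admissible, meaning that $\boxtimes$ preserves weak equivalences.

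The proof in \cite{Far} obtains the centralizer indirectly. Local presentability and the adjoint functor theorem give a right adjoint to $-\boxtimes\BB A$ on undercategories. Admissibility makes this a Quillen adjunction, and a comparison between the localization of an undercategory and the undercategory of the localization turns it into an adjunction of $\infty$-categories. The group structure is then treated by Day convolution. We replace these steps with the explicit description from the first paragraph.

\begin{Itheorem}[Corollary \ref{cor:centralizer}]
Let $\PP$ be a Koszul operad. Every Hopf counital structure on $\PP^{\ash}$ is admissible. The centralizer of a morphism of $\PP$-algebras $A\to B$ is the convolution algebra $\Hom_\kk(\BB(A)^+,B)$, with differential twisted by that morphism.
\end{Itheorem}

The argument has two steps. The tensor-hom adjunction shows that the convolution algebra has the required universal property for strict morphisms of coalgebras (Lemma \ref{lem:strict}). Tensoring $B$ with polynomial forms on simplices then gives the same property for mapping spaces (Proposition \ref{prop:derived}), because the contraction in the Poincar\'e lemma does not interact with the twist. The group law is ordinary composition of coalgebra morphisms, so it is strictly associative.

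The closest earlier argument is due to D.~Tamarkin. For the shifted Poisson operads, he proved the strict universal property and deduced the strict monoid structure \cite[Sections 3.2 and 4.1]{Tam}; Lemma \ref{lem:strict} extends his argument. Farr combined his result with her Quillen adjunction to compute the Poisson center \cite[Corollary 25]{Far}. For a general Hopf cooperad, the convolution complex and its brace operations appear in \cite{CW}, and V.~Melani and P.~Safronov take it as their definition of the center \cite[Definition 3.7]{MS}. We avoid checking any operadic relations by a device familiar from $A_\infty$-functor categories, which is to deduce them from the evaluation morphism \cite[Section 5]{Lyu}. Admissibility was proved in the Lie, associative and Poisson cases in \cite[Corollaries 1.18 and 1.19]{Saf}. What we add is that Tamarkin's formula works for every $\PP$ as above, and that its derived universal property can be checked directly.

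\medskip
\noindent\textbf{Conventions.} We work with cochain complexes over a field $\kk$ of characteristic $0$, and $\pm$ denotes a Koszul sign. As in \cite{Far}, Koszul operads are binary quadratic, and $B$ is a $\PP$-algebra if and only if $B[-k]$ is a $\PP\{k\}$-algebra. We fix a Koszul operad $\PP$ and a Hopf counital structure on $\CC=\PP^{\ash}$. An \emph{algebra} is a dg $\PP$-algebra, and a \emph{coalgebra} is a conilpotent dg $\CC$-coalgebra. We write $\Hom$ for sets of morphisms, $\Hom_\kk$ for graded spaces of linear maps, and $\Map$ for mapping spaces in $\infty$-categories.

\section{Background}

\subsection{Bar constructions}\label{sec:bar}

We recall the bar construction from \cite[Chapters 10 and 11]{LV}, without assuming at first that differentials square to zero. A \textbf{pre-coalgebra} is a conilpotent graded $\CC$-coalgebra $S$ with a coderivation $d_S$ of degree $1$. (If $\CC$ has a differential, it is included in the Leibniz rule.) We write $\Delta\colon S\to \CC(2)\otimes S\otimes S$ for the binary cooperation, whose values are $\Sigma_2$-invariant. A \textbf{pre-algebra} is a graded vector space $B$ with two maps of degree $1$,
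\[
d_B\colon B\to B,\qquad \mu_B\colon \CC(2)\otimes B\otimes B\to B,
\]
where $\mu_B$ is $\Sigma_2$-invariant. An algebra is a pre-algebra by $\mu_B(c;b_1,b_2)=\kappa(c)(b_1,b_2)$, where $\kappa$ is the Koszul twisting morphism.

For a pre-algebra $B$, let $\BB B$ be the cofree conilpotent graded coalgebra on $B$, with projection $p\colon\BB B\to B$ and with the unique coderivation $D$ such that $pD=d_Bp+\frac12\mu_B(\id\otimes p\otimes p)\Delta$. It has the following two properties.
\begin{enumerate}
\item[(a)] Morphisms of pre-coalgebras $g\colon S\to\BB B$ correspond, by $\tau=pg$, to linear maps $\tau\colon S\to B$ of degree $0$ satisfying the Maurer--Cartan equation
\begin{equation}\label{eq:mc}
\tau d_S=d_B\tau+\tfrac12\,\mu_B(\id\otimes\tau\otimes\tau)\Delta .
\end{equation}
\item[(b)] The pre-algebra $B$ is an algebra if and only if $pD^2=0$. In that case $D^2=0$, and $\BB B$ is the usual bar construction.
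\end{enumerate}
For (a), use cofreeness and note that $Dg-gd_S$ is a coderivation along $g$, so it vanishes exactly when its composite with $p$ does. For (b), the map $pD^2$ has components only in arities $1$, $2$ and $3$. Their vanishing says, respectively, that $d_B^2=0$, that $d_B$ is a derivation, and that the quadratic relations of $\PP$ hold.

By \cite[Section 2]{Val}, the category $\CoAlg$ of coalgebras has a model structure whose cofibrations are the injections and whose weak equivalences are the maps sent to quasi-isomorphisms by $\Cobar$. The adjunction $\Cobar\dashv\BB$ is a Quillen equivalence with the category of algebras, where the fibrations are the surjections. We denote the $\infty$-categorical localization of $\CoAlg$ by $\DD$, so that $\DD\simeq\Alg_\PP(\Mod_\kk)$.

\subsection{Mapping spaces}\label{sec:maps}

A \textbf{simplicial resolution} of a fibrant object $Y$ in a model category is a simplicial object $Y_\bullet$ with $Y_0=Y$, such that the maps $Y\to Y_n$ are weak equivalences and the matching maps are fibrations. For cofibrant $S$, the natural map
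\begin{equation}\label{eq:maps}
\Hom(S,Y_\bullet)\longrightarrow\Map(S,Y)
\end{equation}
induced by localization is an equivalence; see \cite[4.4]{DK} and \cite[Theorem 1.9]{MG}. The functor $\Hom(-,Y_\bullet)$ takes cofibrations to Kan fibrations \cite[Section 5.4]{Hov}.

Let $\Omega_n$ be the polynomial de Rham algebra of the $n$-simplex. For every algebra $B$, the simplicial algebra $B\otimes\Omega_\bullet$ is a simplicial resolution of $B$ \cite[Section 4.8]{Hin}. The right Quillen functor $\BB$ preserves simplicial resolutions.

\subsection{Hopf counital structures and operadic formal groups}\label{sec:hopf}

A \textbf{Hopf counital structure} extends $\CC$ to a cooperad $\CC^{\mathrm{cu}}$ in unital dg commutative algebras, with $\CC^{\mathrm{cu}}(0)=\kk$, such that the projection $\CC^{\mathrm{cu}}\to\CC$ is a morphism of cooperads \cite[Definition 1.12]{Saf}. Coalgebras $S$ then correspond to conilpotent coaugmented $\CC^{\mathrm{cu}}$-coalgebras $S^+=\kk 1\oplus S$, and the rule $(S\boxtimes T)^+=S^+\otimes T^+$ defines a symmetric monoidal structure with unit $0$ \cite[Lemma 1.14]{Saf}. The same construction applies to pre-coalgebras, with $d1=0$.

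We only need the binary cooperation $\Delta^+$ of these counital coalgebras. Let $u$ be the unit of the commutative algebra $\CC(2)$, which is $\Sigma_2$-invariant. The counit axiom gives
\begin{equation}\label{eq:counit}
\Delta^+(1)=u\otimes1\otimes1,\qquad
\Delta^+(s)=\Delta(s)+u\otimes1\otimes s+u\otimes s\otimes1\quad(s\in S).
\end{equation}
If $\Delta^+(s)=\sum c\otimes s'\otimes s''$ and $\Delta^+(t)=\sum c'\otimes t'\otimes t''$, then by definition
\begin{equation}\label{eq:tensor}
\Delta^+(s\otimes t)=\sum\pm\,cc'\otimes(s'\otimes t')\otimes(s''\otimes t'').
\end{equation}

The Hopf structure is \textbf{admissible} if $\boxtimes$ preserves weak equivalences in each variable. We will see in Corollary \ref{cor:centralizer} that this always holds. Then $\DD$ is a symmetric monoidal $\infty$-category and the localization $\CoAlg\to\DD$ is symmetric monoidal \cite[Proposition 4.1.7.4]{HA}. We transport this structure to $\Alg_\PP(\Mod_\kk)$.

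Put $\QQ=\PP^!\{-1\}$. For an Artin $\QQ$-algebra $R$, the linear dual $\mathfrak D(R)$ of its bar construction is a $\PP$-algebra. The operadic Lurie--Pridham correspondence is the following equivalence with the $\infty$-category of $\QQ$-formal moduli problems.

\begin{theorem}[{\cite[Theorem 1.1]{CCN}}]\label{thm:ccn}
If $\QQ$ is concentrated in non-positive degrees, there is an equivalence
\[
\Psi\colon\Alg_{\PP\{1\}}(\Mod_\kk)\to\FMP_\QQ,\qquad \Psi(B[-1])(R)=\Map_{\Alg_\PP(\Mod_\kk)}(\mathfrak D(R),B).
\]
\end{theorem}

Following \cite{Far}, we give $\FMP_\QQ$ the symmetric monoidal structure transported along $B\mapsto\Psi(B[-1])$, and call its $\EE_1$-algebras \textbf{formal $\QQ$-groups}. A presheaf on $\DD$ is restricted to Artin $\QQ$-algebras by evaluating it on $\delta(R)=\BB\mathfrak D(R)$.

\subsection{Centers and centralizers}\label{sec:centers}

For a morphism $f\colon X\to Y$ in $\DD$, consider the presheaf
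\begin{equation}\label{eq:F}
F_f(S)=\Map(S\boxtimes X,Y)\times_{\Map(X,Y)}\{f\},
\end{equation}
where we restrict along $X=0\boxtimes X\to S\boxtimes X$. A \textbf{centralizer} $\ZZ(f)$ is a final object of $\DD_{0/}\times_{\DD_{X/}}(\DD_{X/})_{/f}$. The unit $0$ is initial and $F_f(S)$ is the space of maps $S\boxtimes X\to Y$ under $X$, so this is the $\infty$-category of elements of $F_f$. A centralizer is therefore the same as an object representing $F_f$, together with its universal element.

A \textbf{center} $\ZZ(X)$ is a final object of $\LMod(\DD)\times_\DD\{X\}$. The two notions are related by a general fact about monoidal $\infty$-categories.

\begin{proposition}[{\cite[Proposition 5.3.1.8]{HA}}]\label{prop:lurie}
Suppose that $\id_X$ has a centralizer. A left action of an $\EE_1$-algebra $Z$ on $X$ exhibits $Z$ as a center of $X$ if and only if the action map exhibits $Z$ as a centralizer of $\id_X$.
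\end{proposition}

\section{The formal automorphism group}

\subsection{The twisted convolution algebra}

Fix a coalgebra $X$, an algebra $B$, and a morphism of coalgebras $f\colon X\to\BB B$. Put
\[
K=K(f)=\Hom_\kk(X^+,B),
\]
and let $\phi\in K$ be the map $pf$, extended by $\phi(1)=0$. Writing $\Delta^+(x)=\sum c'\otimes x'\otimes x''$ and $\partial g=d_Bg-(-1)^{|g|}gd_X$, we define
\begin{align}
\mu_K(c;g_1,g_2)(x)&=\sum\pm\,\mu_B\bigl(cc';g_1(x'),g_2(x'')\bigr),\label{eq:mu}\\
d_Kg&=\partial g+\mu_K(u;\phi,g).\label{eq:d}
\end{align}
The map $\mu_K$ is $\Sigma_2$-invariant, because $\mu_B$ and $\Delta^+(x)$ are invariant and the product of $\CC(2)$ is equivariant. Thus $K$ is a pre-algebra.

A \textbf{family} over $S$ is a morphism $S\boxtimes X\to\BB B$ whose restriction to $X$ equals $f$. Every family gives a point of $F_f(S)$. Note that \eqref{eq:F} defines a functor of $S\in\CoAlg$ even before we know admissibility.

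\begin{proposition}\label{prop:derived}
The pre-algebra $K$ is an algebra, and there is an equivalence
\[
\Map(S,\BB K)\simeq F_f(S),
\]
natural in $S\in\CoAlg$. It takes the identity of $\BB K$ to the family $e\colon\BB K\boxtimes X\to\BB B$ given by $pe(z\otimes x)=(pz)(x)$ for $z\in\BB K$ and $x\in X^+$.
\end{proposition}

We first prove the version for sets of morphisms.

\begin{lemma}\label{lem:strict}
The pre-algebra $K$ is an algebra. There is a bijection between families over $S$ and morphisms $S\to\BB K$, natural in $S$ and in the pair $(B,f)$, under which $e$ corresponds to the identity.
\end{lemma}

\begin{proof}
Let $S$ be any pre-coalgebra. By (a), a morphism $S\boxtimes X\to\BB B$ is a map $\tau\colon S^+\otimes X^+\to B$ of degree $0$ that kills $1\otimes1$ and satisfies \eqref{eq:mc}. Since $\tau(1\otimes1)=0$, we may use $\Delta^+$ in that equation. Define $\alpha\colon S^+\to K$ by $\alpha(s)(x)=\tau(s\otimes x)$. The morphism restricts to $f$ exactly when $\alpha(1)=\phi$, which we now assume. By \eqref{eq:tensor} and \eqref{eq:mu}, the equation for $\tau$ reads
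\[
\alpha(d_Ss)=\partial\alpha(s)+\tfrac12\,\mu_K(\id\otimes\alpha\otimes\alpha)\Delta^+(s)\qquad(s\in S^+).
\]
For $s=1$ this is the Maurer--Cartan equation for $\phi$, which holds. For $s\in S$, formula \eqref{eq:counit} and the invariance of $\mu_K$ and $u$ turn it into
\[
\alpha(d_Ss)=\partial\alpha(s)+\mu_K(u;\phi,\alpha(s))+\tfrac12\,\mu_K(\id\otimes\alpha\otimes\alpha)\Delta(s).
\]
By \eqref{eq:d}, this is equation \eqref{eq:mc} for $\alpha|_S\colon S\to K$. A second use of (a) gives the bijection. It is compatible with precomposition in $S$, and with postcomposition by algebra morphisms $B\to B'$.

Now take for $S$ the pre-coalgebra $\BB K$, with coderivation $D$. Its identity corresponds to $e$, so $e$ commutes with the coderivations. The square of the coderivation is $D^2\otimes\id$ on the source of $e$, and zero on the target. Hence
\[
(pD^2z)(x)=pe(D^2z\otimes x)=0
\]
for all $z\in\BB K$ and $x\in X^+$. So $pD^2=0$, and $K$ is an algebra by (b).
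\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:derived}]
Put $B_n=B\otimes\Omega_n$, and let $f_n$ be the composite $X\to\BB B\to\BB B_n$. The algebras $K_n=K(f_n)$ form a simplicial algebra with $K_0=K$. Since $X\to S\boxtimes X$ is injective, the restriction map
\[
\Hom(S\boxtimes X,\BB B_\bullet)\longrightarrow\Hom(X,\BB B_\bullet)
\]
is a Kan fibration. By \eqref{eq:maps}, its fiber over the vertex $f$ is naturally equivalent to $F_f(S)$. By Lemma \ref{lem:strict}, this fiber is the simplicial set $\Hom(S,\BB K_\bullet)$, and for $S=\BB K$ the vertex $e$ corresponds to the identity. Using \eqref{eq:maps} again, it remains to show that $K_\bullet$ is a simplicial resolution of $K$.

Limits of algebras are computed on graded vector spaces, and there $\Hom_\kk(X^+,-)$ preserves limits and surjections. So the matching maps of $K_\bullet$ are surjective, like those of $B_\bullet$.

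By the Poincar\'e lemma, there is a linear map $h\colon\Omega_n\to\Omega_n$ of degree $-1$ with $dh+hd=\id-\pi$, where $\pi$ is a projection onto the constants. Let $h_*$ and $\pi_*$ be the operators on $K_n$ given by postcomposition with $\id_B\otimes h$ and $\id_B\otimes\pi$. Since $\phi$ takes values in $B\otimes1$, the twisting term $\mu_{K_n}(u;\phi,-)$ does not act on the factor $\Omega_n$. It therefore anticommutes with $h_*$, and
\[
d_{K_n}h_*+h_*d_{K_n}=\partial h_*+h_*\partial=\id-\pi_*.
\]
As $\pi_*$ is a projection onto the subcomplex $K$, the inclusion $K\to K_n$ is a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{cor:centralizer}
The Hopf counital structure is admissible. For every $f\colon X\to\BB B$, the family $e$ exhibits $\BB K(f)$ as a centralizer of $f$ in $\DD$.
\end{corollary}

\begin{proof}
Let $S\to S'$ be a weak equivalence. The map $\Map(S'\boxtimes X,\BB B)\to\Map(S\boxtimes X,\BB B)$ lies over $\Map(X,\BB B)$, and every component of this base contains a morphism of coalgebras $f$. By Proposition \ref{prop:derived}, the map of fibers over $f$ is $\Map(S',\BB K(f))\to\Map(S,\BB K(f))$, which is an equivalence. So the map of total spaces is an equivalence. Every object of $\DD$ is equivalent to some $\BB B$, so $S\boxtimes X\to S'\boxtimes X$ is a weak equivalence by the Yoneda lemma. By symmetry, this proves admissibility.

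Both sides of the equivalence in Proposition \ref{prop:derived} are now presheaves on $\DD$. Restriction of presheaves along the localization $\CoAlg\to\DD$ is fully faithful, so they are equivalent as presheaves on $\DD$. Thus $(\BB K(f),e)$ represents $F_f$, and is a centralizer by Section \ref{sec:centers}.
\end{proof}

Under the hypotheses of \cite{Far}, the first paragraph of this proof can be skipped.

\subsection{The formal internal automorphism group}

Let $A$ be an algebra, and put $X=\BB A$ and $K_A=K(\id_X)$. The \textbf{formal internal automorphism group} is the presheaf
\[
\faut(A)=F_{\id_X}.
\]
Its group law sends points $g'$ over $T$ and $g$ over $S$ to the point $g'\circ(\id_T\boxtimes g)$ over $T\boxtimes S$. On a representing object $Z$ with universal element $e$, this law is the multiplication $m\colon Z\boxtimes Z\to Z$ determined by $e\circ(m\boxtimes\id)\simeq e\circ(\id\boxtimes e)$. With its higher coherences, it is an $\EE_1$-algebra structure on $Z$ together with an extension of $e$ to a left $Z$-module structure on $X$. We call such data a \textbf{composition structure}.

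\begin{theorem}\label{thm:main}
Let $A$ be any $\PP$-algebra.
\begin{enumerate}
\item[(i)] The presheaf $\faut(A)$ is represented by $Z=\BB K_A$, and $K_A\simeq\ZZ(\id_A)$.
\item[(ii)] There is a composition structure on $Z$, unique up to a contractible space of choices. It comes from a strict monoid in $\CoAlg$, and it exhibits $Z$ as the center of $\BB A$.
\item[(iii)] Suppose that $\QQ=\PP^!\{-1\}$ is concentrated in non-positive degrees. Then the restriction of $\faut(A)$ to Artin $\QQ$-algebras is a formal $\QQ$-group under composition. It corresponds under $\Psi$ to the $\EE_1$-algebra $\ZZ(A)[-1]$ in $\PP\{1\}$-algebras, with underlying object $\ZZ(\id_A)[-1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Corollary \ref{cor:centralizer} for $f=\id_X$, together with the symmetric monoidal equivalence $\DD\simeq\Alg_\PP(\Mod_\kk)$.

For (ii), observe that $e\circ(\id\boxtimes e)$ is a family over $Z\boxtimes Z$. By Lemma \ref{lem:strict}, it equals $e\circ(m\boxtimes\id)$ for a unique morphism $m\colon Z\boxtimes Z\to Z$. The morphisms $m\circ(m\boxtimes\id)$ and $m\circ(\id\boxtimes m)$ both classify the threefold composite of $e$, and the restrictions of $m$ to $Z\boxtimes0$ and $0\boxtimes Z$ both classify $e$. So $Z$ is a monoid in $\CoAlg$, and $e$ is a left action on $X$. The monoidal functor $\CoAlg\to\DD$ turns this into a composition structure. The action map of any composition structure is a centralizer of $\id_X$, so the structure is a center by Proposition \ref{prop:lurie}. Uniqueness follows, since centers and centralizers are final objects.

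For (iii), part (i) gives equivalences
\[
\faut(A)(\delta(R))\simeq\Map(\BB\mathfrak D(R),\BB K_A)\simeq\Map(\mathfrak D(R),K_A)=\Psi(K_A[-1])(R),
\]
natural in $R$. By Theorem \ref{thm:ccn}, the restriction of $\faut(A)$ is thus a formal moduli problem. It is the image of $Z$ under the symmetric monoidal equivalences
\[
\DD\xrightarrow{\ \Cobar\ }\Alg_\PP(\Mod_\kk)\xrightarrow{\ [-1]\ }\Alg_{\PP\{1\}}(\Mod_\kk)\xrightarrow{\ \Psi\ }\FMP_\QQ ,
\]
so the composition structure makes it a formal $\QQ$-group. By (ii), the first two equivalences take the $\EE_1$-algebra $Z$ to $\ZZ(A)[-1]$.
\end{proof}

\subsection{Examples}

Let $\CC$ be the coassociative cooperad, and let $A$ be an associative algebra, so that $A[1]$ is a $\PP$-algebra. Then $u$ is the sum of the two generators of $\CC(2)$, and the twisting term in \eqref{eq:d} is the commutator with $\phi$. The algebra $K_{A[1]}[-1]$ is the full Hochschild cochain complex $C^*(A,A)$ with the cup product.

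Let $\CC$ be the cocommutative cooperad, and let $\mathfrak g$ be a Lie algebra. Then $K_{\mathfrak g[1]}[-1]$ is the Chevalley--Eilenberg complex $C^*_{\mathrm{CE}}(\mathfrak g,\mathfrak g)$ with the convolution bracket.

Finally, let $\CC=\mathrm{co}\mathbb P_n$, and let $A$ be a $\mathbb P_n$-algebra. Then $K_{A[n]}[-n]$ is the algebra of \cite[Proposition 3.2]{Tam}, and Theorem \ref{thm:main}(i) recovers \cite[Corollary 25]{Far}.

\end{document}
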